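# A short proof of Lehrbäck's weighted Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrbäck proved that an open set in $\mathbb R^n$ whose boundary is uniformly thick in dimension $\lambda\le n-1$ admits the $(p,\beta)$-Hardy inequality for all $\beta<p-n+\lambda$. We prove this in under a page by integrating the fundamental theorem of calculus against one explicit kernel. The same idea proves the metric space version without maximal functions or the Keith–Zhong theorem. An example shows that, for $\beta>0$, the Poincaré exponent assumed in the metric version cannot be increased.

## 1. Introduction

Throughout, $\Omega$ is an open set with nonempty boundary and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. The function $\delta$ is defined on the whole space and is $1$-Lipschitz. The Hausdorff content $\mathcal H^\lambda_\infty(E)$ is the infimum of $\sum r_i^\lambda$ over finite or countable covers of $E$ by open balls $B(w_i,r_i)$ with $w_i\in E$.

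The following is the main theorem of [9]. It is stated there for $p>1$; our proof also covers $p=1$.

**Theorem 1** (Lehrbäck [9, Theorem 1.2]). *Let $\Omega\subset\mathbb R^n$, $0\le\lambda\le n-1$ and $C_0>0$. Suppose that*
$$
\mathcal H^\lambda_\infty\big(\partial\Omega\cap B(x,2\delta(x))\big)\ge C_0\,\delta(x)^\lambda\qquad\text{for all }x\in\Omega. \tag{1}
$$
*If $1\le p<\infty$ and $\beta<p-n+\lambda$, then*
$$
\int_\Omega|u|^p\delta^{\beta-p}\,dx\le C\int_\Omega|\nabla u|^p\delta^\beta\,dx\qquad\text{for all }u\in C_0^\infty(\Omega), \tag{2}
$$
*where $C$ depends only on $n,p,\beta,\lambda$ and $C_0$.*

### Previous results and proofs

Nečas [12] proved (2) for bounded Lipschitz domains and $\beta<p-1$. For uniformly fat complements, Ancona [1] and Lewis [11] treated $\beta=0$, and Wannebo [13] treated $\beta$ below a small positive threshold. Koskela and Lehrbäck [8] obtained the range $\beta<p-n+\lambda$ under an additional accessibility condition. Theorem 1 removes that condition, and its range of $\beta$ is optimal (see [9]).

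I know of two routes from content density to (2).

* **Pointwise inequalities.** The proof in [9] telescopes the Poincaré inequality at each boundary point, selects a ball of large energy there, and applies the $5r$-covering theorem. This gives a pointwise Hardy inequality for $\beta\le0$, and the Hardy–Littlewood maximal theorem then gives (2). A further argument handles $\beta>0$. The later formulation in terms of Assouad codimension [10, Theorem 1.2] is reduced to content density by a mass distribution argument.
* **Capacity.** One first converts content density into capacity density. Wannebo's method ([13], see also [7, Section 5]) then sums a capacitary Poincaré inequality over boundary balls of all sizes. For $\beta=0$, Hara [4] recently gave another proof from capacity density, using nonlinear resolvents and Harnack inequalities.

Both routes rest on a local potential-theoretic estimate: a function that vanishes on a set of large content, but is large on average, must have large energy.

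### What is new

The main contribution is the proof in Section 2, which needs no such estimate. It compares $u(x)$ with the values of $u$ on a *neighbourhood* of the boundary, and this neighbourhood has positive volume. The proof uses only a maximal packing by equal balls, the fundamental theorem of calculus, Tonelli's theorem and Hölder's inequality. It treats all $p$ and $\beta$ at once.

Section 3 adapts the argument to metric spaces. Section 4 gives an example that shows which Poincaré inequality is needed there. We do not reprove the pointwise inequalities of [9], which are separate results, and we make no attempt at good constants.

The idea of comparing a function with its values much closer to the boundary and absorbing the resulting term comes from fractional Hardy inequalities. It appears in Dyda [2], in Dyda and Vähäkangas [3] (with Whitney cubes in plump sets), and in Kline and Vähäkangas [6] (with truncations and maximal functions). Here the kernel $K$ below replaces these devices. The final step, from $|u|^p$ to $u$ by Hölder's inequality, is classical.

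## 2. Proof of Theorem 1

Put $s=p-\beta$ and $t=n-\lambda$, so that $s>t\ge1$. For $0<\varepsilon\le1$, to be chosen later, let
$$
K(x,h)=\Big(|h|+\frac{\delta(x+h)}{\varepsilon}\Big)^{-n-s}.
$$
By scaling, for every $\sigma>0$ there is a finite constant $\gamma_\sigma=\gamma_\sigma(n)$ such that
$$
\int_{\mathbb R^n}(|h|+a)^{-n-\sigma}\,dh=\gamma_\sigma a^{-\sigma}\qquad\text{for all }a>0. \tag{3}
$$

**Step 1: a lower bound for the mass of $K$.** Let $x\in\Omega$ and $r=\delta(x)$. Take a maximal family of disjoint balls of radius $\varepsilon r$ centred in $\partial\Omega\cap B(x,2r)$, and let $N$ be their number. The doubled balls cover $\partial\Omega\cap B(x,2r)$, so (1) gives $N\ge C_0(2\varepsilon)^{-\lambda}$.

If $x+h$ lies in one of the $N$ balls, then $|h|<3r$ and $\delta(x+h)<\varepsilon r$, so $K(x,h)\ge(4r)^{-n-s}$. Hence
$$
\int_{\mathbb R^n}K(x,h)\,dh\ \ge\ N\omega_n(\varepsilon r)^n(4r)^{-n-s}\ \ge\ c\,\varepsilon^t\,\delta(x)^{-s}, \tag{4}
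$$
where $\omega_n=|B(0,1)|$ and $c=C_0\omega_n2^{-\lambda}4^{-n-s}$.

**Step 2: integration against $K$.** Extend $u$ by zero to $\mathbb R^n$. Put $g=p|u|^{p-1}|\nabla u|$, which means $|\nabla u|$ if $p=1$, and
$$
I=\int_\Omega|u|^p\delta^{-s}\,dx,\qquad J=\int_\Omega g\,\delta^{1-s}\,dx.
$$
Both integrals are finite because $u$ has compact support in $\Omega$. By the fundamental theorem of calculus,
$$
|u(x)|^p\le|u(x+h)|^p+|h|\int_0^1g(x+\theta h)\,d\theta. \tag{5}
$$
Multiply (5) by $K(x,h)$ and integrate over $x,h\in\mathbb R^n$. By (4), the left side gives at least $c\varepsilon^tI$.

In the first term on the right, substitute $y=x+h$. By (3), this term gives
$$
\int_\Omega|u(y)|^p\int_{\mathbb R^n}\Big(|h|+\frac{\delta(y)}\varepsilon\Big)^{-n-s}dh\,dy=\gamma_s\,\varepsilon^sI.
$$

In the second term, fix $\theta$ and $h$ and substitute $y=x+\theta h$. Since $\delta(y)\le|h|+\delta(x+h)$ and $\varepsilon\le1$, we have $|h|+\delta(y)\le2\big(|h|+\delta(x+h)/\varepsilon\big)$. Therefore
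$$
|h|\,K(x,h)\le2^{n+s}\big(|h|+\delta(y)\big)^{-n-(s-1)}.
$$
By (3) with $\sigma=s-1>0$, the second term gives at most $2^{n+s}\gamma_{s-1}J$. Altogether,
$$
c\,\varepsilon^tI\le\gamma_s\,\varepsilon^sI+2^{n+s}\gamma_{s-1}J. \tag{6}
$$

**Step 3: absorption.** Since $s>t$, we can fix $\varepsilon$ so small that $\gamma_s\varepsilon^s\le\frac12c\varepsilon^t$. Then (6) gives $I\le AJ$ with $A=A(n,s,\lambda,C_0)$. By Hölder's inequality,
$$
I\le AJ\le Ap\,I^{1-1/p}\Big(\int_\Omega|\nabla u|^p\delta^{p-s}\,dx\Big)^{1/p}.
$$
As $p-s=\beta$, this proves (2) with $C=(Ap)^p$. ∎

## 3. Metric spaces

Let $(X,d)$ be a metric space with a Borel regular measure $\mu$ that is *doubling*: $0<\mu(2B)\le C_d\,\mu(B)<\infty$ for every ball $B$. Completeness is not needed. Write $\langle f\rangle_E$ for the $\mu$-average of $f$ over $E$, and $\operatorname{Lip}_0(\Omega)$ for the Lipschitz functions with compact support in $\Omega$.

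A Borel function $g\ge0$ is an *upper gradient* of $u$ (in $\Omega$) if $|u(x)-u(y)|\le\int_\gamma g$ for every rectifiable curve $\gamma$ (in $\Omega$) with endpoints $x,y$. The space *supports a $q$-Poincaré inequality* if there are $C_P>0$ and $\tau\ge1$ such that
$$
\big\langle|u-\langle u\rangle_B|\big\rangle_B\le C_P\,r\,\langle g^q\rangle_{\tau B}^{1/q}
$$
for all balls $B=B(x,r)$, all bounded continuous $u$, and all upper gradients $g$ of $u$.

The content $\mathscr H^t_R(E)$ of codimension $t$ is the infimum of $\sum\mu(B_i)r_i^{-t}$ over covers of $E$ by balls $B_i$ of radii $r_i\le R$. The analogue of (1) is
$$
\mathscr H^t_{\delta(x)}\big(\partial\Omega\cap\overline B(x,2\delta(x))\big)\ge C_0\,\mu\big(\overline B(x,\delta(x))\big)\,\delta(x)^{-t}\qquad\text{for all }x\in\Omega. \tag{7}
$$

**Theorem 2** (Lehrbäck [9, Theorem 4.1]). *Let $\Omega\subset X$ satisfy (7) with $t\ge1$. Let $1<p<\infty$ and $\beta<p-t$, and suppose that $X$ supports a $\min\{p,p-\beta\}$-Poincaré inequality. Then there is a constant $C$ such that*
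$$
\int_\Omega|u|^p\delta^{\beta-p}\,d\mu\le C\int_\Omega g^p\delta^\beta\,d\mu \tag{8}
$$
*for all $u\in\operatorname{Lip}_0(\Omega)$ and all upper gradients $g$ of $u$ in $\Omega$.*

The standing assumption in the arXiv version of [9] is a $p$-Poincaré inequality, which agrees with ours when $\beta\le0$. For $\beta>0$, the proof there applies the unweighted theorem with exponent $p-\beta$, so it uses a $(p-\beta)$-Poincaré inequality. This assumption is explicit in [10, Theorem 1.2]. Section 4 shows that the statement is false without it.

We need a substitute for (3).

**Lemma 3.** *Let $y\in X$ and $a,\rho,\sigma>0$, and put $D=\{x\in\Omega:\delta(x)\ge\rho,\ d(x,y)<a\delta(x)\}$. Then*
$$
\int_D\frac{\delta(x)^{-\sigma}}{\mu(B(x,a\delta(x)))}\,d\mu(x)\le\frac{C_d^2}{1-2^{-\sigma}}\,\rho^{-\sigma}.
$$

*Proof.* If $x\in D$ and $R\le\delta(x)<2R$, then $x\in B(y,2aR)\subset B(x,3a\delta(x))$. These points therefore contribute at most $C_d^2R^{-\sigma}$. Sum over $R=2^j\rho$, $j\ge0$. ∎

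**Lemma 4.** *Assume (7) with $t\ge1$ and a $q$-Poincaré inequality with $q\ge1$. Let $s>t$. There is a constant $C$ such that*
$$
\int_\Omega|v|^q\delta^{-\sigma}\,d\mu\le\frac{C}{1-2^{q-\sigma}}\int_\Omega g^q\delta^{q-\sigma}\,d\mu
$$
*for all $\sigma\in[s,s+1]$ with $\sigma>q$, all $v\in\operatorname{Lip}_0(\Omega)$, and all upper gradients $g$ of $v$ in $\Omega$.*

*Proof.* Extend $v$ and $g$ by zero. Then $g$ is an upper gradient of $v$ in $X$. Indeed, if a curve leaves $\Omega$, apply the upper gradient inequality to its pieces before the first zero and after the last zero of $v$.

Let $0<\varepsilon\le\frac12$. The constants below do not depend on $\varepsilon$, $\sigma$, $x$ or $k$. For $x\in\Omega$ and $k\ge0$, put $r=\delta(x)$ and
$$
B_k=B(x,3\cdot2^{-k}r),\qquad G=\{y\in B_0:\delta(y)<\varepsilon r\},\qquad T_k(x)=r\,\langle g^q\rangle_{\tau B_k}^{1/q}.
$$
Take a maximal family of disjoint balls of radius $\varepsilon r$ centred in $\partial\Omega\cap\overline B(x,2r)$. It is finite by doubling. These balls lie in $G$, and their doubles form an admissible cover in (7). Hence
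$$
C_0\,\mu(B(x,r))\,r^{-t}\le C_d(2\varepsilon r)^{-t}\mu(G),
$$
and so $\mu(B_0)\le C\varepsilon^{-t}\mu(G)$.

This bound, doubling and the Poincaré inequality give
$$
|\langle v\rangle_G-\langle v\rangle_{B_0}|\le C\varepsilon^{-t}T_0(x),\qquad
|\langle v\rangle_{B_{k+1}}-\langle v\rangle_{B_k}|\le C2^{-k}T_k(x).
$$
Since $\langle v\rangle_{B_k}\to v(x)$ and $|\langle v\rangle_G|^q\le\langle|v|^q\rangle_G$, we obtain the following substitute for (5):
$$
|v(x)|\le CS(x)+C\varepsilon^{-t}\sum_{k\ge0}2^{-k}T_k(x),\qquad
S(x)^q=\frac{\varepsilon^{-t}}{\mu(B_0)}\int_G|v|^q\,d\mu. \tag{9}
$$

Write $\|f\|=(\int_\Omega|f|^q\delta^{-\sigma}d\mu)^{1/q}$. If $y\in G$, then $\delta(x)\ge\delta(y)/\varepsilon$. Tonelli's theorem and Lemma 3 with $a=3$ therefore give
$$
\|S\|^q\le C\varepsilon^{\sigma-t}\|v\|^q\le C\varepsilon^{s-t}\|v\|^q.
$$
If $y\in\tau B_k$, then $\delta(x)\ge\delta(y)/(1+3\tau)$. Tonelli's theorem and Lemma 3, now with $a=3\tau2^{-k}$ and exponent $\sigma-q$, give
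$$
\|T_k\|^q\le\frac{C}{1-2^{q-\sigma}}\,\|\delta g\|^q.
$$
Taking norms in (9), we find
$$
\|v\|\le C\varepsilon^{(s-t)/q}\|v\|+C\varepsilon^{-t}(1-2^{q-\sigma})^{-1/q}\|\delta g\|.
$$
Since $\|v\|<\infty$, the first term on the right can be absorbed for a small $\varepsilon$ independent of $\sigma$. ∎

*Proof of Theorem 2.* Let $s=p-\beta>t$. If $\beta<0$, apply Lemma 4 with $q=p$ and $\sigma=s$.

If $\beta\ge0$, we use Wannebo's device [13], in the form given in [10, Section 4]. For $0<\eta\le1$, the function $v=|u|^{p/s}\delta^{\eta/s}$ belongs to $\operatorname{Lip}_0(\Omega)$. By the chain and product rules along curves, it has the upper gradient
$$
\tfrac ps\,|u|^{\beta/s}\delta^{\eta/s}g+\tfrac\eta s\,|u|^{p/s}\delta^{\eta/s-1}
$$
in $\Omega$. Apply Lemma 4 with $q=s$ and $\sigma=s+\eta$. As $1-2^{-\eta}\ge\eta/2$, we get
$$
I:=\int_\Omega|u|^p\delta^{-s}\,d\mu\le\frac C\eta\int_\Omega|u|^\beta g^s\,d\mu+C\eta^{s-1}I,
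$$
with $C$ independent of $\eta$. Since $s>1$ and $I<\infty$, the last term can be absorbed for a small fixed $\eta$. Hölder's inequality then gives
$$
I\le C\int_\Omega|u|^\beta g^s\,d\mu\le C\,I^{\beta/p}\Big(\int_\Omega g^p\delta^\beta\,d\mu\Big)^{s/p},
$$
and (8) follows because $\beta+s=p$. ∎

## 4. The Poincaré exponent cannot be increased

The introduction of [10] notes that the role of the $(p-\beta)$-Poincaré inequality for $\beta>0$ was not completely understood. The next example shows that it is needed in Theorem 2.

**Proposition 5.** *Let $0<\beta<p-1$. There is a compact doubling space $X$ that supports a $q$-Poincaré inequality for every $q>p-\beta$, in particular for $q=p$, and an open set $\Omega\subset X$ that satisfies (7) with $t=1$, such that (8) fails.*

*Proof.* Put $s=p-\beta>1$ and
$$
X=[-1,1],\qquad d\mu=|x|^{s-1}dx,\qquad F=\{0\}\cup\{2^{-k}:k\ge0\},\qquad\Omega=X\setminus F.
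$$
The boundary of $\Omega$ in $X$ is $F$. For $x\in X$ and $0<r\le2$ we have
$$
\mu(B(x,r))\asymp r(|x|+r)^{s-1}, \tag{10}
$$
so $\mu$ is doubling.

*The Poincaré inequality.* Let $q>s$ and $\alpha=(s-1)/(q-1)<1$. It suffices to consider balls $B=B(x,r)$ with $r\le2$. For these, $\int_B|y|^{-\alpha}dy\le Cr(|x|+r)^{-\alpha}$. By Hölder's inequality and (10),
$$
\operatorname{osc}_Bu\le\int_Bg\,dy\le\Big(\int_Bg^q\,d\mu\Big)^{1/q}\Big(\int_B|y|^{-\alpha}dy\Big)^{1-1/q}\le Cr\,\langle g^q\rangle_B^{1/q}.
$$

*The density condition.* For each $x\in\Omega$ there is $w\in F\cap\overline B(x,2\delta(x))$ with $w\ge(|x|+\delta(x))/4$. If $x>0$, take a nearest point of $F$. If $x<0$, take $w=2^{-k}\in(|x|/2,|x|]$.

By (10), every ball $B$ of radius $\rho\le\delta(x)$ that contains $w$ satisfies
$$
\frac{\mu(B)}\rho\ge c\,w^{s-1}\ge c'\,\frac{\mu(\overline B(x,\delta(x)))}{\delta(x)}.
$$
Every admissible cover in (7) contains such a ball, so (7) holds with $t=1$.

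*Failure of (8).* For $0<\eta<\frac12$, let $u=1$ on $[-1,-2\eta]$, let $u=0$ on $[-\eta,1]$, and let $u$ be linear in between. Then $u\in\operatorname{Lip}_0(\Omega)$, with upper gradient $g=\eta^{-1}\mathbf 1_{[-2\eta,-\eta]}$. Since $\delta(x)=|x|$ for $x<0$,
$$
\int_\Omega|u|^p\delta^{\beta-p}\,d\mu\ge\log\frac1{2\eta},\qquad
\int_\Omega g^p\delta^\beta\,d\mu=\eta^{-p}\int_\eta^{2\eta}y^{p-1}\,dy=\frac{2^p-1}p.
$$
Letting $\eta\to0$ shows that (8) fails. ∎
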